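# A short proof of the invariance principle to Ferrari–Spohn diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe, Shlosman and Velenik proved that positive random walk bridges with generalized area tilts converge to stationary Ferrari–Spohn diffusions. We give a short proof of their theorem in full generality. The transfer operator over one correlation length converges in operator norm, and a martingale inequality shows that the boundary conditions make a uniformly acute angle with the limiting ground state. Power iteration finishes the proof. No coupling is needed, nor any spectral theory of the discrete model, nor any limit theorem for walks conditioned to stay positive. The proof requires only finite variance in place of exponential moments.

## 1. Introduction

### The theorem

Let $\xi$ be an integer-valued random variable with law $p$, mean zero and variance $\sigma^2\in(0,\infty)$. For each $N$ we are given a scale $H=H_N>0$ and a potential $V=V_N:[0,\infty)\to[0,\infty)$. Put $q_N(r)=H^2V(rH)$ and assume:

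* **(A1)** $H\to\infty$ and $N/H^2\to\infty$.
* **(A2)** $q_N$ converges to a continuous function $q$, uniformly on compact subsets of $[0,\infty)$.
* **(A3)** $q_N\ge q_0$ for all large $N$, where $q_0\ge0$ is non-decreasing and $q_0(r)\to\infty$ as $r\to\infty$.

For integers $u,v\ge1$, let $\mathbb P_N^{u,v}$ be the probability measure on positive integer paths with $X_{-N}=u$ and $X_N=v$ given by
$$
\mathbb P_N^{u,v}(X)\ \propto\ \exp\Big(-\sum_{i=-N}^N V(X_i)\Big)\prod_{i=-N}^{N-1}p(X_{i+1}-X_i).
$$
Call $(u,v)$ *admissible* if the total weight is non-zero, so that this measure exists. Define $\mathbf x_N(t)=X_{H^2t}/H$ by linear interpolation.

Let $L=\frac{\sigma^2}{2}\frac{d^2}{dr^2}-q$ on $L^2(0,\infty)$, with the Dirichlet condition at $0$. Since $q\to\infty$, classical Sturm–Liouville theory [CL] gives an orthonormal basis of eigenfunctions with simple eigenvalues $-\zeta_0>-\zeta_1>\cdots$. The normalized ground state $\varphi$ is continuous and strictly positive on $(0,\infty)$.

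The *stationary Ferrari–Spohn diffusion* $\mathbf x$ has one-point law $\varphi^2dr$ and semigroup $\psi\mapsto e^{\zeta_0t}\varphi^{-1}e^{tL}(\varphi\psi)$. Its generator is $\frac{\sigma^2}{2}\frac{d^2}{dr^2}+\sigma^2\frac{\varphi'}{\varphi}\frac{d}{dr}$. For linear $q$ it was introduced in [FS].

**Theorem.** *Assume (A1)–(A3). For all $c,T>0$ and every bounded continuous $\Phi:C[-T,T]\to\mathbb R$,*
$$
\mathbb E_N^{u,v}\,\Phi(\mathbf x_N)\longrightarrow \mathbb E\,\Phi(\mathbf x)\qquad(N\to\infty),
$$
*uniformly over admissible $u,v\le cH$.*

Taking $V_N=V_{\lambda_N}$ and $H_N=H_{\lambda_N}$ gives Theorem A of [ISV]. The walk may be asymmetric or periodic, and the endpoints may be adjacent to the wall. Both $N/H^2$ and $q_0$ may diverge arbitrarily slowly.

### Previous proofs

The theorem is due to Ioffe, Shlosman and Velenik [ISV], for steps with exponential moments, monotone $V$ and $q\in C^2$. Their proof, which builds on [HV], has these parts:

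1. Krein–Rutman eigenfunctions for the discrete transfer operator, with bounds on the eigenvalue and on the tails of the eigenfunctions.
2. Convergence of these eigenfunctions, by Rellich compactness and Kurtz's semigroup theorem.
3. Tightness of the resulting ground-state chains.
4. A coupling that removes the boundary conditions. It uses a decomposition into good blocks, a second moment argument, and limit theorems for walks conditioned to stay positive.

Later work has concentrated on several walks. Ioffe, Velenik and Wachtel [IVW] quote the semigroup convergence of [ISV], add an integrability assumption on $q_0$, and prove a mixing theorem using strong approximation and walks in cones. For linear tilts, Serio [S] replaces semigroup convergence by the invariance principle for bridges, but relies on the mixing theorem of [IVW]. He remarks that exponential moments are probably not necessary. Hegde, Kim and Serio [HKS] treat many walks and much higher endpoints. They need linear tilts, exponential moments and stochastic monotonicity, which holds for log-concave steps. I know of no proof of the full one-walk theorem other than the original.

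### What is new

The contribution is the proof. It replaces all four parts above by two estimates and a scalar recursion.

* The transfer operator of a block of about $tH^2$ steps converges to $e^{tL}$ **in operator norm**, and the same holds with a path functional inserted (Proposition 3).
* After one block, the vector produced by any endpoint $u\le cH$ makes a **uniformly acute angle** with $\varphi$ (Proposition 4).
* The spectral gap of $L$ then contracts this angle block by block. Errors do not accumulate, however many blocks there are (Proposition 5).

Because the path functional is carried along, the tilted measures need no tightness argument. The proof also weakens the hypotheses: finite variance suffices, $V$ need not be monotone, and $q$ need only be continuous.

The individual techniques have precedents. Powers of matrices are compared with Feynman–Kac kernels through random walk bridges in [GS, GL]. The pointwise limit in Proposition 3 is essentially [S, Lemma 2.1]. A spectral approach to Brownian area-tilted models appears in [DLZ]. Martingale estimates for walks staying positive are standard; see [DW] and [OV, Appendix A]. The last step is the usual invariant-cone form of the power method.

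## 2. Classical tools

Let $S_k$ be the walk with steps distributed as $\xi$ and $S_0=0$. Under $P_x$, let $X_k=x+S_k$. Given a path $(X_0,\dots,X_m)$, let $\omega\in C[0,1]$ be the piecewise linear function with $\omega(k/m)=X_k/H$.

Write $\gamma_t$ for the centered Gaussian density of variance $\sigma^2t$. Write $\beta=\beta_t^{r,s}$ for the Brownian bridge on $[0,1]$ from $r$ to $s$ with variance parameter $\sigma^2t$. Norms and inner products refer to $L^2(0,\infty)$. Constants $C$ may change from line to line and do not depend on $N,u,v$.

We use Donsker's theorem, the maximal inequalities of Kolmogorov and Doob, and the following three textbook facts.

**The local limit theorem** [GK, §49]. Let $d$ be the largest integer such that $\xi\in a+d\mathbb Z$ almost surely for some integer $a$. Then $\sup_zP(S_m=z)\le C/\sqrt m$. If $m/H^2\to t\in(0,\infty)$, then
$$
\sup_{z\in ma+d\mathbb Z}\Big|\frac HdP(S_m=z)-\gamma_t(z/H)\Big|\to0. \tag{1}
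$$

**The Feynman–Kac formula** [Sz, Chapter 1]. For continuous $F:C[0,1]\to[0,1]$ and $r,s>0$, set
$$
Q_t^F(r,s)=\gamma_t(s-r)\,E\big[F(\beta)w_t(\beta)\big],\qquad
w_t(\beta)=\mathbf 1_{\{\min\beta>0\}}\,e^{-t\int_0^1q(\beta(\alpha))\,d\alpha}.
$$
Throughout, we omit the superscript when $F\equiv1$, and we identify kernels with integral operators. The formula says that $Q_t=e^{tL}$. Consequently, for $\hat{\mathbf x}(\alpha)=\mathbf x(-T+2T\alpha)$,
$$
\mathbb E\,F(\hat{\mathbf x})=e^{2T\zeta_0}\langle\varphi,Q_{2T}^F\varphi\rangle. \tag{2}
$$
Indeed, both sides define laws on $C[0,1]$. Their finite-dimensional distributions agree by the Markov property, because the intermediate factors of $\varphi$ cancel.

**Schur's test.** By Cauchy–Schwarz, a non-negative kernel $A$ satisfies
$$
\|A\|^2\le\Big(\sup_r\int A(r,s)\,ds\Big)\Big(\sup_s\int A(r,s)\,dr\Big). \tag{3}
$$

We also need two classical lemmas on the free walk, going back to Liggett [Li] and Kozlov [K]. We include their proofs.

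**Lemma 1.** *Suppose that $m/H^2\to t\in(0,\infty)$, $x/H\to r$, $y/H\to s$ and $y-x\in ma+d\mathbb Z$. Then under $P_x(\,\cdot\mid X_m=y)$, the path $\omega$ converges in law to $\beta_t^{r,s}$.*

*Proof.* Fix $\alpha\in(0,1)$ and let $k=\lceil\alpha m\rceil$. By (1), the conditional law of $(X_0,\dots,X_k)$ has density
$$
\frac{\gamma_{(1-\alpha)t}(s-X_k/H)}{\gamma_t(s-r)}+o(1)
$$
with respect to its unconditional law, with a uniform error. The main term is a bounded continuous function of $X_k/H$. The same function is the density of the Brownian bridge with respect to Brownian motion on $[0,\alpha]$. Donsker's theorem therefore gives convergence on $[0,\alpha]$. Time reversal gives convergence on $[1-\alpha,1]$. Taking $\alpha=1/2$ proves tightness on $[0,1]$, and letting $\alpha\uparrow1$ identifies the limit. ∎

**Lemma 2.** *Let $\tau=\min\{k\ge1:X_k\le0\}$. For all integers $u,m\ge1$,*
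$$
m\,P_u(\tau>m)\le E_u[\tau\wedge m]\le Cu\sqrt m .
$$

*Proof.* The first inequality is clear. Let $D_k=\max_{0\le j\le k}(-S_j)$, so that $P_u(\tau>k)=P(D_k<u)$. Splitting off the first step shows that $D_{k+1}$ has the law of $(D_k-\xi)^+$, with $\xi$ independent of $D_k$.

Put $\kappa=E(-\xi)^+>0$. For every $y$ we have $E(y-\xi)^+\ge y^++\kappa\mathbf 1_{\{y=0\}}$; for $y\ne0$ this is Jensen's inequality. Taking $y=D_k-z$ with an integer $z\ge0$ gives
$$
E(D_{k+1}-z)^+\ge E(D_k-z)^++\kappa P(D_k=z).
$$
Summing over $0\le k<m$ and using Doob's inequality,
$$
\kappa\sum_{k<m}P(D_k=z)\le ED_m\le2\sigma\sqrt m.
$$
Now sum over $z=0,\dots,u-1$, and use $E_u[\tau\wedge m]=\sum_{k<m}P_u(\tau>k)$. ∎

## 3. Proof of the theorem

It suffices to prove convergence along an arbitrary sequence of admissible pairs $u=u_N$, $v=v_N$ bounded by $cH$. Fix such a sequence. All estimates below are for large $N$.

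### Transfer operators

For $x,y\ge1$ define
$$
W_m=\mathbf 1_{\{X_0,\dots,X_m>0\}}\exp\Big(-\sum_{k=1}^m\frac{V(X_{k-1})+V(X_k)}2\Big),\qquad
Z_m^F(x,y)=E_x\big[F(\omega)W_m;\,X_m=y\big].
$$
These weights multiply when paths are concatenated. They define the same measure $\mathbb P_N^{u,v}$, since halving the potential at the two fixed endpoints changes only the normalization.

Replacing $\xi$ by $-\xi$ transposes the matrix $Z_m$. Our hypotheses are invariant under this replacement, which we call *reversal*.

At time $i$ the path lies in
$$
\Lambda_i=\{x\ge1:\ x\equiv u+(N+i)a \pmod d\}.
$$
In particular $v\in\Lambda_N$. For $r>0$ put $[r]_i=\min\Lambda_i+d\lfloor rH/d\rfloor$. For an aperiodic walk this is simply $1+\lfloor rH\rfloor$. In all cases, for any function $h\ge0$,
$$
\big|[r]_i-rH\big|\le d,\qquad \int_0^\infty h([r]_i)\,dr=\frac dH\sum_{x\in\Lambda_i}h(x). \tag{4}
$$
For $-N<i<j\le N$ define kernels and functions on $(0,\infty)$ by
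$$
A_{ij}^F(r,s)=\frac Hd\,Z_{j-i}^F([r]_i,[s]_j),\qquad f_i(r)=Z_{N+i}(u,[r]_i).
$$
By (4) and the Markov property,
$$
f_j=A_{ij}^*f_i. \tag{5}
$$

### Step 1. A block converges in norm

**Proposition 3.** *Let $i<j$ depend on $N$, with $(j-i)/H^2\to t\in(0,\infty)$. Then $\|A_{ij}^F-Q_t^F\|\to0$ for every continuous $F:C[0,1]\to[0,1]$.*

*Proof.* Write $m=j-i$, $A=A_{ij}^F$ and $Q=Q_t^F$. For $R>0$, let $\chi$ be multiplication by $\mathbf 1_{(0,R]}$.

*Bounded heights.* Fix $r,s>0$ and put $x=[r]_i$, $y=[s]_j$. Then
$$
A(r,s)=\frac HdP(S_m=y-x)\cdot E_x\big[F(\omega)W_m\mid X_m=y\big].
$$
By (1), the first factor tends to $\gamma_t(s-r)$ and is bounded uniformly in $r,s$.

By Lemma 1 and Skorokhod's representation, we may assume that $\omega\to\beta$ uniformly, almost surely. The minimum of $\beta$ is almost surely non-zero. If it is negative, then $W_m=0$ eventually. If it is positive, the indicator in $W_m$ is eventually $1$. The sum in the exponent is $m/H^2$ times a Riemann sum of $q_N(\omega)$, so by (A2) it tends to $t\int_0^1q(\beta)$. In both cases $W_m\to w_t(\beta)$.

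Since $0\le FW_m\le1$, it follows that $A(r,s)\to Q(r,s)$ pointwise and boundedly. Hence $\chi(A-Q)\chi\to0$ in Hilbert–Schmidt norm, and therefore in operator norm.

*Large heights.* By (4), $\int A(r,s)\,ds\le E_xW_m\le1$, where $x=[r]_i$. If $r>R$, then either $\max_{k\le m}|S_k|>RH/3$, or the path stays above $RH/2$. Kolmogorov's inequality, (A3) and $t/2\le m/H^2\le2t$ give
$$
\sup_{r>R}\int A(r,s)\,ds\le\eta(R):=\frac{18\sigma^2t}{R^2}+e^{-tq_0(R/2)/2}.
$$
By reversal, both bounds hold with the roles of $r$ and $s$ exchanged. By Fatou's lemma, all these bounds also hold for $Q$. Schur's test (3) now yields
$$
\|A-\chi A\chi\|\le\|(1-\chi)A\|+\|A(1-\chi)\|\le2\sqrt{\eta(R)},
$$
and likewise for $Q$. Thus $\limsup_N\|A-Q\|\le4\sqrt{\eta(R)}$. Let $R\to\infty$. ∎

### Step 2. The first block makes an acute angle with $\varphi$

Put $n=\lceil H^2\rceil$.

**Proposition 4.** *There is a constant $K$ such that, for large $N$ and all $n\le m<2n$, the function $f=f_{-N+m}$ satisfies $0<\|f\|\le K\langle f,\varphi\rangle$.*

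*Proof.* We show that $\|f\|\le Cu/H^2$ and $\langle f,\varphi\rangle\ge u/(CH^2)$.

*Upper bound.* Lemma 2 gives $\sum_yZ_m(u,y)\le P_u(\tau>m)\le Cu/H$. With $k=\lfloor m/2\rfloor$, it also gives
$$
Z_m(u,y)\le P_u(\tau>k)\,\sup_zP(S_{m-k}=z)\le Cu/H^2 .
$$
Hence $\|f\|^2=\frac dH\sum_yZ_m(u,y)^2\le Cu^2/H^4$.

*Lower bound.* Consider the martingale $Y_k=X_{k\wedge\tau}$ under $P_u$, and let $M=\max_{k\le m}Y_k$. By Doob's inequality, Lemma 2 and $u\le cH$,
$$
E_uM^2\le4E_uY_m^2=4\big(u^2+\sigma^2E_u[\tau\wedge m]\big)\le CuH.
$$
For $R\ge1$ let $G=\{\tau>m,\ X_m\ge H/R,\ M\le RH\}$. Then
$$
Y_m^+\le\frac HR\,\mathbf 1_{\{\tau>m\}}+\frac{M^2}{RH}+RH\,\mathbf 1_G. \tag{6}
$$
Indeed, the left side vanishes if $\tau\le m$. Otherwise it is bounded by the first term if $X_m<H/R$, by the second if $M>RH$, and by the third in the remaining case.

Take expectations in (6). Since $E_uY_m^+\ge E_uY_m=u$, we get
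$$
u\le\frac{C_1u}{R}+RH\,P_u(G),
$$
where $C_1\ge1$ does not depend on $R$. Fix $R=2C_1$. Then $P_u(G)\ge u/(2RH)$.

On $G$ the path stays in $(0,RH]$, so (A2) gives
$$
W_m\ge\exp\Big(-\frac m{H^2}\sup_{[0,R]}q_N\Big)\ge\frac1C.
$$
Also $X_m/H\in[1/R,R]$ on $G$. With $I=[1/(2R),2R]$, it follows from (4) that
$$
\langle f,\varphi\rangle\ge\big(\min_I\varphi\big)\int_If\ge\big(\min_I\varphi\big)\,\frac dH\,E_u[W_m;G]\ge\frac u{CH^2}.\qquad∎
$$

### Step 3. Power iteration

Put $\ell=\lceil TH^2\rceil$.

**Proposition 5.** *For large $N$ we have $\langle f_{-\ell},\varphi\rangle>0$, and $f_{-\ell}/\langle f_{-\ell},\varphi\rangle\to\varphi$ in $L^2$.*

*Proof.* If $\langle f,\varphi\rangle>0$, write $f=\langle f,\varphi\rangle(\varphi+h)$ with $h\perp\varphi$, and put $\theta(f)=\|h\|$. This is the tangent of the angle between $f$ and $\varphi$. It is unchanged when $f$ is multiplied by a positive number.

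The self-adjoint operator $U=e^{\zeta_0}Q_1$ fixes $\varphi$, and its norm on $\varphi^\perp$ is $\rho=e^{\zeta_0-\zeta_1}<1$. Let $B_i=e^{\zeta_0}A_{i,i+n}^*$. Proposition 3, applied to a maximizing index $i=i_N$, shows that
$$
\delta_N:=(1+K)\max_i\|B_i-U\|\to0 .
$$
Take $N$ so large that $\delta_N\le1/2$ and $2(1+K)\delta_N\le(1-\rho)K$.

Suppose that $\langle f,\varphi\rangle>0$ and $\theta(f)\le K$. Then $B_i(\varphi+h)$ lies within distance $\delta_N$ of $\varphi+Uh$. Therefore $\langle B_if,\varphi\rangle>0$, and
$$
\theta(B_if)\le\frac{\rho\,\theta(f)+\delta_N}{1-\delta_N}\le\rho\,\theta(f)+2(1+K)\delta_N\le K. \tag{7}
$$
In particular, (7) can be iterated.

Write $N-\ell=m+kn$ with $n\le m<2n$. By (A1), $k\to\infty$. Proposition 4 gives $\theta(f_{-N+m})\le K$. Applying (5) and (7) $k$ times, we obtain
$$
\theta(f_{-\ell})\le\rho^kK+\frac{2(1+K)\delta_N}{1-\rho}\longrightarrow0.\qquad∎
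$$

### Conclusion

Let $g(s)=Z_{N-\ell}([s]_\ell,v)$. This is the function $f_{-\ell}$ of the reversed model, which starts at $v$. By Proposition 5, both
$$
\bar f=f_{-\ell}/\langle f_{-\ell},\varphi\rangle\qquad\text{and}\qquad \bar g=g/\langle g,\varphi\rangle
$$
converge to $\varphi$ in $L^2$.

Let $\omega_N\in C[0,1]$ be the rescaled path associated with $(X_{-\ell},\dots,X_\ell)$, and let $F:C[0,1]\to[0,1]$ be continuous. Split the bridge at times $\pm\ell$ and use (4), then Proposition 3 and (2):
$$
\mathbb E_N^{u,v}F(\omega_N)
=\frac{\langle\bar f,A_{-\ell,\ell}^F\,\bar g\rangle}{\langle\bar f,A_{-\ell,\ell}\,\bar g\rangle}
\longrightarrow
\frac{\langle\varphi,Q_{2T}^F\varphi\rangle}{\langle\varphi,Q_{2T}\varphi\rangle}
=\mathbb E\,F(\hat{\mathbf x}).
$$
Thus $\omega_N$ converges in law to $\hat{\mathbf x}$ in $C[0,1]$.

Finally, $\mathbf x_N(t)=\omega_N\big((tH^2+\ell)/(2\ell)\big)$, and these deterministic time changes converge uniformly on $[-T,T]$ to $(t+T)/(2T)$. Hence $\mathbf x_N$ converges in law to $\mathbf x$ in $C[-T,T]$. The theorem is proved. ∎

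## 4. Remarks

**Admissibility.** Apart from the existence of the measure, admissibility was used only through the congruence $v-u\equiv2Na\pmod d$. The denominator in the last display has a positive limit. So for large $N$, every pair $1\le u,v\le cH$ satisfying this congruence is admissible.

**Conventions at the wall.** Paths constrained to be non-negative, with $0\le u,v\le cH$, are also covered. Shift them up by one and replace $V(x)$ by $V((x-1)^+)$. This preserves (A1)–(A3), with $q_0((r-1)^+)$ in place of $q_0(r)$, and leaves $q$ unchanged.

**Scope.** The paper [ISV] also contains auxiliary results on the discrete ground-state chain, including a variational formula and a total variation mixing bound. They are not part of its main theorem, and are neither used nor reproved here.

## References

[CL] E. A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

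[DLZ] A. Dembo, E. Lubetzky, O. Zeitouni, On the limiting law of line ensembles of Brownian polymers with geometric area tilts, *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024).

[DW] D. Denisov, V. Wachtel, Fluctuations of discrete-time random walks, arXiv:2602.18081.

[FS] P. L. Ferrari, H. Spohn, Constrained Brownian motion: fluctuations away from circular and parabolic barriers, *Ann. Probab.* 33 (2005), 1302–1325.

[GK] B. V. Gnedenko, A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.

[GL] P. Y. Gaudreau Lamarre, On the convergence of random tridiagonal matrices to stochastic semigroups, arXiv:1904.07932.

[GS] V. Gorin, M. Shkolnikov, Stochastic Airy semigroup through tridiagonal matrices, *Ann. Probab.* 46 (2018), 2287–2344.

[HKS] M. Hegde, Y. H. Kim, C. Serio, Scaling limit and tail bounds for a random walk model of SOS level lines, arXiv:2502.10384.

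[HV] O. Hryniv, Y. Velenik, Universality of critical behaviour in a class of recurrent random walks, *Probab. Theory Related Fields* 130 (2004), 222–258.

[ISV] D. Ioffe, S. Shlosman, Y. Velenik, An invariance principle to Ferrari–Spohn diffusions, *Comm. Math. Phys.* 336 (2015), 905–932; arXiv:1403.5073.

[IVW] D. Ioffe, Y. Velenik, V. Wachtel, Dyson Ferrari–Spohn diffusions and ordered walks under area tilts, *Probab. Theory Related Fields* 170 (2018), 11–47; arXiv:1601.04444.

[K] M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, *Theory Probab. Appl.* 21 (1976), 791–804.

[Li] T. M. Liggett, An invariance principle for conditioned sums of independent random variables, *J. Math. Mech.* 18 (1968), 559–570.

[OV] S. Ott, Y. Velenik, Finite-time trajectorial estimates for inhomogeneous random walks, arXiv:2511.09274.

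[S] C. Serio, Scaling limit for line ensembles of random walks with geometric area tilts, arXiv:2302.12817.

[Sz] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.
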